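\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\im}{Im}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\dd}{{\textnormal d}}
\newcommand{\ii}{{\textnormal i}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of Kuznetsov's theorems\\ on measures with identical moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsov showed that the densities $\pi^{-1}\im(\phi)/|d-\phi b|^2$, built from a suitable entire function $b-\ii d$ and a Pick function $\phi$, have moments that are independent of $\phi$, and that their Stieltjes transforms obey a formula of Nevanlinna type. We give a simpler proof of both results under the original hypotheses. It rests on the observation that $1/(d-\phi b)$ and $\phi/(d-\phi b)$ are the Stieltjes transforms of the density multiplied by $b$ and by $d$. The equality of moments then comes from subtracting fractions, and the Nevanlinna-type formula from a pair of linear equations.
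\end{abstract}

\section{Introduction}

Suppose that a positive measure on $\R$ has moments of all orders. Its Hamburger moment problem is {\it indeterminate} if some other positive measure has the same moments. In that case the solutions $\nu$ are described by the Nevanlinna parametrization
\begin{equation}\label{Nevanlinna}
\int_{\R}\frac{\nu(\dd x)}{x-z}=-\frac{A(z)\phi(z)-C(z)}{B(z)\phi(z)-D(z)},\qquad \im z>0 .
\end{equation}
Here $A,B,C,D$ are entire functions with $AD-BC=1$, constructed from the orthogonal polynomials. The parameter $\phi$ is either a constant in $\R\cup\{\infty\}$ or a {\it Pick function}, that is, an analytic map of the upper half-plane into itself. Accounts of this theory are given by Akhiezer \cite{Akhiezer} and Berg \cite{Berg}.

If $\phi$ is continuous up to the real line and has positive imaginary part there, the corresponding solution has the density
\begin{equation}\label{classical_density}
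\frac{\im(\phi(x))/\pi}{|D(x)-\phi(x)B(x)|^2}.
\end{equation}
Ismail asked for a direct explanation of why these densities, for constant $\phi$, share their moments. Kuznetsov \cite{Kuznetsov} gave one. He replaced $B-\ii D$ by any member of a class of entire functions, proved that the moments do not depend on $\phi$, and established an analogue of \eqref{Nevanlinna}. These are Theorems \ref{theorem1} and \ref{theorem2} below. The first is closely related to de Branges' description of the measures $\nu$ for which a Hilbert space of entire functions lies isometrically in $L^2(\nu)$, see \cite{deBranges}. More recently, Nicholson \cite[Theorem 12]{Nicholson} used residues to prove a version with finitely many moments, for rational Pick functions of a special form. The simplest proof of the two full theorems that we know of is the original one.

That proof transfers $\phi$ to the unit disk and splits the density by means of a three-term identity. It obtains the analogues of $A$ and $C$ by continuing a Cauchy integral across each real point along a deformed contour. It then evaluates two further integrals, recombines the results and returns to the half-plane. Our aim is to show that these steps can be dropped. From \cite{Kuznetsov} we keep the lower bound for the denominator and the idea of applying Cauchy's theorem to a rapidly decreasing function. The change is that we work with the two fractions $1/(d-\phi b)$ and $\phi/(d-\phi b)$, in terms of which the whole problem is linear. The analogues of $A$ and $C$ are written down as integrals of difference quotients, so they are entire from the start. This last device is the classical definition of the polynomials of the second kind \cite{Akhiezer}, and its use for entire functions is familiar from de Branges' theory.

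Section \ref{section_results} contains the two theorems and their complete proofs, which assume nothing beyond Cauchy's theorem and integral formula. In Section \ref{section_example} we note that the same proofs admit unbounded Pick functions, and we apply this to the moment problem of Ismail and Valent \cite{IV}.

\section{Results}\label{section_results}

We write $\HH^+$ and $\HH^-$ for the open upper and lower half-planes. For an entire function $f$ we put $\bar f(z):=\overline{f(\bar z)}$. There are unique real entire functions $b$ and $d$ (real meaning real-valued on $\R$) such that
$$
f=b-\ii d,\qquad \bar f=b+\ii d .
$$
The next two definitions are those of \cite{Kuznetsov}.

\begin{definition}\label{def_M}
An entire function $f$ belongs to ${\mathcal M}$ if
\begin{itemize}
\item[(i)] $f(z)=f(0)\prod_{n\ge 1}(1-z/z_n)$ with $f(0)\neq 0$ and all $z_n\in\HH^+$;
\item[(ii)] for each $n\ge 0$ we have $z^n/f(z)\to 0$ as $z\to\infty$, uniformly in $\HH^-\cup\R$.
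\end{itemize}
\end{definition}

\begin{definition}\label{def_Pb}
A Pick function $\phi$ belongs to ${\mathcal P}_b$ if $\phi(x+\ii\epsilon)$ converges as $\epsilon\to0^+$, locally uniformly in $x\in\R$, and the closure of $\phi(\HH^+)$ is a compact subset of $\HH^+$.
\end{definition}

Thus every $\phi\in{\mathcal P}_b$ extends to a continuous function on $\HH^+\cup\R$, with values in a compact subset of $\HH^+$.

Let ${\mathcal R}$ be the set of functions $H$ that are analytic in $\HH^+$, continuous on $\HH^+\cup\R$, and satisfy $z^nH(z)\to0$ as $z\to\infty$, uniformly in $\HH^+\cup\R$, for each $n\ge0$. This set is closed under sums and products. We recall the standard form that Cauchy's theorem takes for such functions.

\begin{proposition}\label{prop_Cauchy}
If $H\in{\mathcal R}$, then for all $n\ge 0$ and $z\in\HH^+$
$$
\int_{\R}x^n\im H(x)\,\dd x=0,\qquad
\frac1\pi\int_{\R}\frac{\im H(x)}{x-z}\,\dd x=H(z).
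$$
\end{proposition}

\begin{proof}
Integrate around the half-disk $\{|\zeta|<r\}\cap\HH^+$ and let $r\to\infty$. The contribution of the arc tends to zero, so
$$
\int_{\R}x^nH(x)\,\dd x=0,\qquad
\int_{\R}\frac{H(x)}{x-z}\,\dd x=2\pi\ii H(z),\qquad
\int_{\R}\frac{H(x)}{x-\bar z}\,\dd x=0 .
$$
Take the imaginary part of the first equation, and subtract the conjugate of the third from the second.
\end{proof}

For the rest of this section $f=b-\ii d\in{\mathcal M}$ is fixed, and for $\phi\in{\mathcal P}_b$ we set
$$
u_\phi(z):=d(z)-\phi(z)b(z),\qquad z\in\HH^+\cup\R .
$$

\begin{proposition}\label{prop_bound}
The function $u_\phi$ has no zeros in $\HH^+\cup\R$, and both $1/u_\phi$ and $\phi/u_\phi$ belong to ${\mathcal R}$.
\end{proposition}

\begin{proof}
On $\HH^+\cup\R$ we have $|z-z_n|\le|z-\bar z_n|$, hence $|f|\le|\bar f|$. Since $-2u_\phi=(\phi+\ii)\bar f+(\phi-\ii)f$, it follows that
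\begin{equation}\label{bound}
2|u_\phi|\ge\big(|\phi+\ii|-|\phi-\ii|\big)\,|\bar f| .
\end{equation}
As $\phi$ stays in a compact subset of $\HH^+$, it is bounded and the factor in parentheses is at least a positive constant. Finally, by Definition \ref{def_M}, $\bar f$ has no zeros in $\HH^+\cup\R$ and $1/\bar f\in{\mathcal R}$.
\end{proof}

We can now introduce the densities
$$
\mu(x;\phi):=\frac{\im(\phi(x))/\pi}{|u_\phi(x)|^2},\qquad x\in\R,
$$
and state the first of the two theorems.

\begin{theorem}[Kuznetsov \cite{Kuznetsov}]\label{theorem1}
For each $n\ge0$ the moment $\int_{\R}x^n\mu(x;\phi)\,\dd x$ is finite and has the same value for all $\phi\in{\mathcal P}_b$.
\end{theorem}

\begin{proof}
The moments are finite by Proposition \ref{prop_bound}, because $0<\pi\mu(x;\phi)\le|\phi/u_\phi|\,|1/u_\phi|$. Consider the vectors
$$
v:=(b,d),\qquad V_\phi:=\Big(\frac1{u_\phi},\frac{\phi}{u_\phi}\Big),
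$$
on which all operations act componentwise. On the real line $\im\overline{u_\phi}=b\im\phi$ and $\im(\phi\,\overline{u_\phi})=d\im\phi$. Dividing by $|u_\phi|^2$, we get
\begin{equation}\label{imaginary_part}
\im V_\phi(x)=\pi\mu(x;\phi)\,v(x),\qquad x\in\R .
\end{equation}
If $\psi$ is another function in ${\mathcal P}_b$, then bringing the fractions to a common denominator gives
\begin{equation}\label{difference}
V_\phi-V_\psi=Fv,\qquad\text{where}\quad F:=\frac{\phi-\psi}{u_\phi u_\psi},
\end{equation}
and $F\in{\mathcal R}$ by Proposition \ref{prop_bound}. For $x\in \R$ the vector $v(x)$ is real, and it is nonzero because $f(x)\ne0$. So the imaginary part of \eqref{difference} reads
\begin{equation}\label{two_densities}
\mu(x;\phi)-\mu(x;\psi)=\frac1\pi\im F(x).
\end{equation}
By Proposition \ref{prop_Cauchy}, all moments of the right-hand side vanish.
\end{proof}

The second theorem concerns the Stieltjes transforms
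$$
S_\phi(z):=\int_{\R}\frac{\mu(x;\phi)}{x-z}\,\dd x,\qquad z\in\C\setminus\R .
$$
We write $S_{\ii}$ for the transform that corresponds to the constant function $\phi\equiv\ii$.

\begin{theorem}[Kuznetsov \cite{Kuznetsov}]\label{theorem2}
Define $g(z):=-f(z)S_{\ii}(z)$ for $z\in\HH^-$. Then
\begin{itemize}
\item[(i)] $g$ extends to an entire function;
\item[(ii)] the real entire functions $a$, $c$ determined by $g=a-\ii c$ satisfy $ad-bc=1$ on $\C$;
\item[(iii)] for every $\phi\in{\mathcal P}_b$,
$$
S_\phi(z)=-\frac{a(z)\phi(z)-c(z)}{b(z)\phi(z)-d(z)},\qquad z\in\HH^+ .
$$
\end{itemize}
\end{theorem}

\begin{proof}
For $\phi\in{\mathcal P}_b$ put
\begin{equation}\label{second_kind}
W_\phi(z):=\int_{\R}\frac{v(x)-v(z)}{x-z}\,\mu(x;\phi)\,\dd x,\qquad z\in\C .
\end{equation}
The difference quotient is entire in $z$ and real for real $z$. For $|z|\le r$ it is bounded by a constant multiple of $1+|v(x)|$: use the maximum of $|v'|$ on the disk of radius $r+1$ when $|x|\le r+1$, and $|x-z|\ge1$ otherwise. This bound is integrable against $\mu(x;\phi)\,\dd x$ by \eqref{imaginary_part}. Hence the components of $W_\phi$ are real entire functions.

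Let $z\in\HH^+$. Applying Proposition \ref{prop_Cauchy} to \eqref{imaginary_part} and to \eqref{two_densities}, we find
$$
W_\phi=V_\phi-S_\phi v,\qquad S_\phi-S_\psi=F .
$$
Together with \eqref{difference}, these give $W_\phi-W_\psi=Fv-Fv=0$. So $W_\phi$ does not depend on $\phi$. Calling its components $a$ and $c$, we have on $\HH^+$, for every $\phi\in{\mathcal P}_b$,
\begin{equation}\label{linear_system}
a=\frac1{u_\phi}-bS_\phi,\qquad c=\frac{\phi}{u_\phi}-dS_\phi .
\end{equation}

Each assertion is a linear combination of these two equations. For $\phi\equiv\ii$ they give $a+\ii c=-\bar fS_{\ii}$ on $\HH^+$. By conjugation, $a-\ii c=-fS_{\ii}=g$ on $\HH^-$. This proves (i) and shows that $a$, $c$ are the functions named in (ii). Eliminating $S_\phi$ gives $ad-bc=(d-\phi b)/u_\phi=1$ on $\HH^+$, hence on $\C$, which is (ii). Eliminating $1/u_\phi$ gives $a\phi-c=-(b\phi-d)S_\phi$, which is (iii).
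\end{proof}

\begin{remark}
The identities above have a geometric meaning. For fixed $z$, consider the line $\{(X,Y):\,dX-bY=1\}$ in $\C^2$, whose direction is $v$. Then $V_\phi$ is the point of this line with $Y/X=\phi$. Formula \eqref{difference} says that two points of the line differ by a multiple of $v$. The point $(a,c)$ also lies on the line, and $S_\phi$ is the coordinate of $V_\phi$ when $(a,c)$ is taken as the origin.
\end{remark}

\begin{remark}
For $\psi\equiv\ii$ and $w=(1+\ii\phi)/(1-\ii\phi)$ one has $F=2\ii w/(\bar f(\bar f-wf))$. Up to a constant, this is the function integrated in \cite{Kuznetsov}, as it has to be, since $F=S_\phi-S_\psi$. There it is extracted from the three-term identity, while here it arises from the subtraction \eqref{difference}. Likewise, \eqref{bound} is the estimate of \cite{Kuznetsov} written in terms of $\phi$ rather than $w$, and the inequality $|f|\le|\bar f|$ is classical \cite[Lecture 27]{Levin}.
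\end{remark}

\section{Connections with the Nevanlinna parametrization}\label{section_example}

Formula \eqref{Nevanlinna} allows every Pick function, whereas ${\mathcal P}_b$ excludes even $\phi(z)=z+\ii$. A multiple of this function occurs in the example of \cite[Section 3]{Kuznetsov}, where it is handled by appealing to the classical theory. The argument of Section \ref{section_results} covers it directly.

\begin{proposition}\label{prop_unbounded}
Theorems \ref{theorem1} and \ref{theorem2} remain true when ${\mathcal P}_b$ is replaced by the larger class of Pick functions $\phi$ that extend continuously to $\HH^+\cup\R$ and satisfy there, for some constants $L$ and $N$ depending on $\phi$,
$$
\im\phi(z)>0,\qquad |\phi(z)|+\frac1{\im\phi(z)}\le L(1+|z|)^N .
$$
\end{proposition}

\begin{proof}
Compactness of the range of $\phi$ was used only to prove Proposition \ref{prop_bound}. Since $|\phi+\ii|^2-|\phi-\ii|^2=4\im\phi$, inequality \eqref{bound} implies
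$$
\frac1{|u_\phi|}\le\frac{1+|\phi|}{\im\phi}\cdot\frac1{|\bar f|} .
$$
The first factor on the right and $\phi$ itself grow at most polynomially, so $1/u_\phi$ and $\phi/u_\phi$ still belong to ${\mathcal R}$.
\end{proof}

As an illustration, let $K$ and $K'$ be the complete elliptic integrals of the first kind with moduli $k\in(0,1)$ and $\sqrt{1-k^2}$, and put
$$
\xi(z):=\cos(\sqrt zK/2)\cosh(\sqrt zK'/2),\qquad
\eta(z):=\sin(\sqrt zK/2)\sinh(\sqrt zK'/2).
$$
Following \cite{Kuznetsov}, take
$$
f(z)=\frac2{\sqrt\pi}\big(\xi(z)+\ii\eta(z)\big)=\frac2{\sqrt\pi}\cos\big(\sqrt z(K-\ii K')/2\big).
$$
This function lies in ${\mathcal M}$. Condition (i) follows from the product formula for the cosine. Condition (ii) holds because $|\cos\zeta|\ge\sinh|\im\zeta|$ and, on $\HH^-\cup\R$, the quantity $|\im(\sqrt z(K-\ii K'))|$ is at least a positive multiple of $|z|^{1/2}$. The choice $\phi\equiv\ii$ gives
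$$
\mu(x;\ii)=\frac{1/2}{\cos(\sqrt xK)+\cosh(\sqrt xK')},
$$
the probability density studied by Ismail and Valent \cite{IV} (see also \cite{Kuznetsov2}). By Proposition \ref{prop_unbounded} with $\phi(z)=z+\ii$, the density
$$
\frac{1/4}{\xi(x)^2+\big(\eta(x)+x\,\xi(x)\big)^2}
$$
has the same moments. In \cite[Section 3]{Kuznetsov} this fact is deduced from \eqref{Nevanlinna} and the explicit functions $B$ and $D$ of \cite{IV}. Neither is needed here.

\end{document}
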